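\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{eje}[teo]{Example}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\SL{{\mathrm{SL}}}
\def\PSL{{\mathrm{PSL}}}

\title[Diffusion rates of the wind-tree model]{Multifractal analysis of diffusion in the periodic wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which pairs of horizontal and vertical diffusion rates occur in the periodic wind-tree billiard, for every size of the obstacles. On every table but one, each pair in $[0,1]^2$ occurs on a set of directions of Hausdorff dimension at least $1/2$. The exception is the table with square obstacles of side $1/2$, on which exactly the diagonal pairs occur. In particular, every number in $[0,1]$ is a diffusion rate of every table. We also prove that the dimension equals $1/2$ when one of the rates is one.
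\end{abstract}

\maketitle

\section{Introduction}
The speed at which a billiard trajectory spreads among periodic rectangular obstacles depends delicately on its direction. We study the sets of directions on which this speed is prescribed. For all but countably many sizes of the obstacles there is no lattice of affine symmetries with which to renormalise the flow, and this is the main difficulty.

Given $(a,b)\in(0,1)^2$, the \emph{wind-tree table} is
\[
\Pi(a,b)=\R^2\setminus\Big(\Z^2+\big(-\tfrac a2,\tfrac a2\big)\times\big(-\tfrac b2,\tfrac b2\big)\Big).
\]
A billiard trajectory $(x_1(t),x_2(t))$ has direction $\theta\in\R/\pi\Z$ if its velocities are among $(\pm\cos\theta,\pm\sin\theta)$. It is \emph{regular} if it meets no corner for $t\ge0$. Put
\[
D_i(T)=1+\max_{0\le t\le T}|x_i(t)-x_i(0)|,\qquad i=1,2.
\]

\begin{defi}
For $\alpha=(\alpha_1,\alpha_2)\in[0,1]^2$, the \emph{level set} $J(\alpha)$ consists of the directions in which no trajectory joins two corners and every regular trajectory satisfies
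\[
\lim_{T\to\infty}\frac{\log D_i(T)}{\log T}=\alpha_i,\qquad i=1,2.
\]
\end{defi}

If $\theta\in J(\alpha)$, then the usual \emph{diffusion rate} $\limsup_{T\to\infty}\log|x(T)-x(0)|/\log T$ equals $\max(\alpha_1,\alpha_2)$ for every regular trajectory.

The periodic model was introduced by Hardy and Weber \cite{hw}, who treated special directions. Hubert, Leli\`evre and Troubetzkoy \cite{hlt} studied periodic and escaping trajectories for classes of rational tables, and Delecroix \cite{de} constructed divergent directions on every table. Delecroix, Hubert and Leli\`evre \cite{dhl}, using a theorem of Chaika and Eskin \cite{ce}, proved that on every table the diffusion rate is $2/3$ in almost every direction. The question of which other rates occur was taken up by Crovisier, Hubert, Lanneau and Pardo \cite{chlp}. They showed that every number in $[0,1)$ is a diffusion rate when $a$ and $b$ are rational. They also found an infinite family of tables for which the pairs of rates fill the open square $(0,1)^2$. Their approach uses the Veech group, which is a lattice only for countably many tables. To our knowledge the question was open for all the other tables.

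Our main result answers it for every table.

\begin{teo}\label{main}
Let $(a,b)\in(0,1)^2$ and $\alpha\in[0,1]^2$.
\begin{enumerate}
\item If $(a,b)\ne(\frac12,\frac12)$, or if $\alpha_1=\alpha_2$, then $\dim_H(J(\alpha)\cap I)\ge\frac12$ for every non-empty open interval of directions $I$.
\item If $(a,b)=(\frac12,\frac12)$ and $\alpha_1\ne\alpha_2$, then $J(\alpha)$ is empty.
\end{enumerate}
\end{teo}

\begin{coro}
On every wind-tree table, every number in $[0,1]$ is the diffusion rate of a dense set of directions of Hausdorff dimension at least $1/2$.
\end{coro}

Our second result shows that $1/2$ is the best bound valid for all $\alpha$.

\begin{teo}\label{extreme}
If $\max(\alpha_1,\alpha_2)=1$ and $J(\alpha)\neq\emptyset$, then $\dim_H J(\alpha)=\frac12$.
\end{teo}

We do not compute the exact dimension of the remaining level sets.

The directions in Theorem \ref{main} are obtained from a sequence of ever larger shears along cylinders. As in Good's theorem on continued fractions \cite{go} and in the work of Apisa and Masur \cite{am}, the freedom in the size of the shears gives dimension $1/2$. The rates depend on how often the homological type of the cylinder is changed. Section \ref{mon} supplies the necessary types on lattice tables and singles out $\Pi(\frac12,\frac12)$. Section \ref{rec} shows that, without a lattice, many shears still bring the surface back close to itself, with summable errors. The two parts of Theorem \ref{main} are proved in Sections \ref{low} and \ref{exc}, and Theorem \ref{extreme} in Section \ref{ext}.

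\section{Translation surfaces and cylinders}\label{pre}
We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$.

\subsection{Unfolding}
We recall the construction of \cite[Section 3]{dhl}. Take four copies of $\Pi(a,b)$, labelled by the signs $(\epsilon_1,\epsilon_2)$ of the velocity, with charts $(\epsilon_1x_1,\epsilon_2x_2)$. Glue them along the obstacles according to the law of reflection. The quotient by $\Z^2$ is a translation surface $X$ of genus five, and billiard trajectories project to straight lines on $X$. The reflections of the table in the two axes, combined with the corresponding changes of sign, generate a group $K\cong(\Z/2)^2$ acting freely on $X$ by translations. The quotient $L=L(a,b)$ belongs to the stratum $\mathcal H(2)$.

For a path in $X$, let $\Delta_i$ be the increment of $x_i$ along a lift. Then $|\Delta_i|$ is at most the length of the path. On loops, $\Delta_i$ defines a class $f_i\in H^1(X,\Z)$. It belongs to the eigenspace $E_i\subset H^1(X,\R)$ of a non-trivial character of $K$. Each $E_i$ is a plane, symplectic for $\langle e,e'\rangle=\int e\wedge e'$. We fix a norm $\|\cdot\|$ on $H^1(X,\R)$.

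Let $\mathcal T$ be the space of surfaces in $\mathcal H(2)$ which are marked by $L$ and have the same area as $L$. Distances in $\mathcal T$ are measured locally in period coordinates. Each $Y\in\mathcal T$ has a $K$-cover $\widetilde Y$, and the marking identifies its cohomology with that of $X$. An \emph{admissible map} $\phi:Y\to Y'$ is an affine homeomorphism with derivative in $\SL_2(\R)$, together with a lift $\widetilde Y\to\widetilde Y'$ commuting with $K$. It induces a symplectic map $\phi_*=(\phi^*)^{-1}$ of each $E_i$.

We call $\Pi(a,b)$ a \emph{lattice table} if the Veech group of $L$ is a lattice. This holds when $a$ and $b$ are rational. For all other tables the $\SL_2(\R)$-orbit of $L$ is dense among the surfaces of $\mathcal H(2)$ of the same area, by McMullen's classification \cite{mc}.

\subsection{Cylinders and shears}
\begin{defi}
A cylinder $C$ of $Y$ is \emph{good} if it lifts to four cylinders of $\widetilde Y$ and, for the core $\gamma$ of one of them,
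\[
c_i(C):=\{e\in E_i: e(\gamma)=0\}
\]
is a line for $i=1,2$. The pair $(c_1(C),c_2(C))$ does not depend on the lift and is called the \emph{type} of $C$.
\end{defi}

\begin{eje}\label{corridor}
The horizontal corridor between two rows of obstacles gives four cylinders of $X$ above a cylinder $C_h$ of $L$. Their cores have displacement $(\pm1,0)$, so $f_1\notin c_1(C_h)$ and $f_2\in c_2(C_h)$. The class $f_2$ counts signed crossings of the corridor, so it is a combination of the Poincar\'e duals of the cores. Since $E_2$ is symplectic, $c_2(C_h)\ne E_2$. Thus $C_h$ is good. In the same way the vertical corridor gives a good cylinder $C_v$, and $c_i(C_v)\ne c_i(C_h)$ for $i=1,2$.
\end{eje}

\begin{eje}\label{diagonal}
The surface $L(\frac23,\frac23)$ has a good cylinder of full area. To see this, rescale and translate so that the obstacles are $(1,3)^2+3\Z^2$. The trajectory through the successive points
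\[
(0,\tfrac12),\quad(1,\tfrac32),\quad(0,\tfrac52),\quad(\tfrac32,4),\quad(\tfrac52,3),\quad(3,\tfrac72)
\]
closes up in $X$, and $(f_1,f_2)=(1,1)$ on it. The parallel trajectories from $(0,y)$, $0<y<1$, form a cylinder of area $5$. Its images under $K$ are distinct, because their displacements are $(\pm1,\pm1)$. They fill $X$, which has area $20$.
\end{eje}

For a unit vector $v$, let $U(v,s)$ be the shear $z\mapsto z+s(v\wedge z)v$. Recall that cylinders persist under small deformations of a surface.

\begin{lema}\label{twist}
Let $C$ be a good cylinder of $Y_0$, and let $w_i$ be a unit vector in $c_i(C)$. There are a neighbourhood $\mathcal U$ of $Y_0$ and constants $\kappa,\epsilon_0>0$ with the following property. Let $Y,Y'\in\mathcal U$, let $v$ be the direction of $C$ on $Y$, and let $\phi:Y\to Y'$ be admissible with derivative $U(v,s)$, $s\ge\kappa$. Assume that either
\begin{enumerate}
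\item $Y=Y'=Y_0$ and $\phi$ preserves every cylinder of $\widetilde Y_0$ in direction $v$, these cylinders filling $\widetilde Y_0$; or
\item $\phi$ maps each lift of $C$ on $\widetilde Y$ to the corresponding lift on $\widetilde Y'$, and $Y\setminus C$ has area at most $\epsilon_0$.
\end{enumerate}
Then, for $i=1,2$, there is $m_i\in[s/\kappa,\kappa s]$ such that
\begin{equation}\label{transv}
\phi_*e=e-m_i\langle e,w_i\rangle w_i\qquad\text{for all }e\in E_i.
\end{equation}
\end{lema}

\begin{proof}
The map $\phi_*$ has determinant one on $E_i$ and preserves the functional $e\mapsto e(\gamma)$. Hence it has the form \eqref{transv} for some $m_i\in\R$, and $\langle e,\phi^*e\rangle=m_i\langle e,w_i\rangle^2$. Fix $e\in E_i$ with $e(\gamma)=1$. Using a triangulation which persists on $\mathcal U$, represent $e$ on $\widetilde Y$ by a closed, piecewise constant form $\beta_Y$, bounded uniformly in $Y$.

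Let $Z=\R/\ell\Z\times[0,h]$ be one of the cylinders of $\widetilde Y$ in the hypothesis, and let $p$ be the value of $e$ on its core. On $\phi(Z)$ we have $\beta_{Y'}=(p/\ell)\,dx+dF$, where $F$ is Lipschitz and uniformly bounded. Thus on $Z$,
\[
\phi^*\beta_{Y'}=\frac p\ell\,dx+\frac{ps}\ell\,dy+d(F\circ\phi).
\]
By Stokes' theorem, $\int_Z\beta_Y\wedge\phi^*\beta_{Y'}=p^2sh/\ell+O(1)$. The complement of these cylinders contributes nothing in case (1) and $O(\epsilon_0s)$ in case (2). All the main terms are non-negative, and $p^2=1$ for the lifts of $C$. So $\langle e,\phi^*e\rangle\asymp s$ if $\epsilon_0$ is small and $s$ is large.
\end{proof}

\subsection{Closing trajectories}
The next lemma is a form of the argument used for lower bounds on deviations in \cite{zo,dhl}. Let $V^+$ and $V^-$ be the closed arcs of directions within angle $\eta$ of the horizontal and of the vertical, respectively.

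\begin{lema}\label{closing}
Suppose that $Y_0$ has no horizontal or vertical saddle connection. There are $\eta\in(0,\frac1{100})$, $\ell_0>0$ and a neighbourhood of $Y_0$ such that the following holds for every $Y$ in it. Let one of the directions $\zeta,\zeta'$ lie in $V^+$ and the other in $V^-$, and let $e\in H^1(X,\R)$. Then every segment of $\widetilde Y$ of direction $\zeta$ and length $\ell_0$ has a subsegment which, together with a segment of direction $\zeta'$ and length at most $\ell_0$, forms a loop $\sigma$ with $|e(\sigma)|\ge\|e\|/\ell_0$.
\end{lema}

\begin{proof}
By symmetry, and after applying a matrix close to the identity, we may take $\zeta$ vertical and $\zeta'$ horizontal. The vertical flow of $\widetilde Y_0$ is minimal. Decompose $\widetilde Y_0$ into zippered rectangles over a horizontal segment. The first return paths, closed up along this segment, give classes $\sigma_1,\dots,\sigma_d$ which span the homology. In the interior of the base of the $j$th rectangle choose a closed interval $B_j$. On all nearby surfaces, a trajectory starting in $B_j$ still closes up to a loop of class $\sigma_j$.

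There is $\ell$ such that every vertical segment of $\widetilde Y_0$ of length $\ell$ crosses the interior of every $B_j$. A limit of vertical segments of length $3\ell$, on surfaces tending to $\widetilde Y_0$, passes through a singularity at most once. It therefore contains a segment of length $\ell$. Hence on nearby surfaces every vertical segment of length $3\ell$ crosses all the $B_j$. Finally, $\max_j|e(\sigma_j)|\gg\|e\|$.
\end{proof}

\section{Monodromy of lattice tables}\label{mon}
Throughout this section $\Pi(a,b)$ is a lattice table. Let $\Gamma$ be the group of admissible maps $L\to L$ acting trivially on $H^1(X,\Z/3)$. It is torsion-free, and the derivative identifies it with a non-cocompact lattice in $\PSL_2(\R)$. Let $\rho_i$ be its representation on $E_i$. In an integral basis, $\rho_i(\Gamma)$ lies in the principal congruence group of level three.

Identify the Teichm\"uller disc of $X$ with the upper half-plane $\HH$. The Hodge structure on $E_i$ defines a holomorphic, $\rho_i$-equivariant period map $\tau_i:\HH\to\HH$. By the Kontsevich--Forni formula \cite{fo,ekz}, the non-negative Lyapunov exponent of $E_i$ is the mean over $\Gamma\backslash\HH$ of $\|d\tau_i\|^2$, the norm being taken in the hyperbolic metrics. Both exponents equal $2/3$ by \cite[Section 4]{dhl}. Thus
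\begin{equation}\label{mean}
\frac1{\operatorname{area}(\Gamma\backslash\HH)}\int_{\Gamma\backslash\HH}\|d\tau_i\|^2=\frac23,\qquad i=1,2.
\end{equation}

\begin{prop}\label{kernels}
The following statements hold.
\begin{enumerate}
\item The group $\ker\rho_1\cap\ker\rho_2$ contains a hyperbolic element.
\item If $(a,b)\ne(\frac12,\frac12)$, then neither kernel is contained in the other.
\end{enumerate}
\end{prop}

The first statement is essentially due to Hooper and Weiss \cite{how} and Pardo \cite{pa}. We deduce both from the next two lemmas.

\begin{lema}\label{factor}
The group $\rho_i(\Gamma)$ is a lattice. Let $\tau':\HH\to\HH$ be non-constant, holomorphic and equivariant for a homomorphism $\rho':\Gamma\to\PSL_2(\R)$. If $\ker\rho_i\subset\ker\rho'$, then $\tau'=g\circ\tau_i$ for a holomorphic map $g:\HH\to\HH$.
\end{lema}

\begin{proof}
We first recall the rigidity argument of Imayoshi and Shiga \cite{is}. Let $S$ be a hyperbolic surface of finite area. Let $F,F'$ be non-constant holomorphic maps from its universal cover to the disc, equivariant for the same homomorphism. We claim that $F=F'$. Almost every geodesic ray is dense in the unit tangent bundle of $S$. Along such a ray $F$ has no limit inside the disc, and the hyperbolic distance between $F$ and $F'$ is bounded on a sequence of times tending to infinity. So the radial limits of $F$ and $F'$ agree almost everywhere, and the claim follows from the theorem of F.~and M.~Riesz.

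The map $\tau_i$ descends to a non-constant map from $S_1=\Gamma\backslash\HH$ to the modular curve of level three. It extends to the compactifications and so has finite degree. Hence $\rho_i(\Gamma)$ is a lattice. Put $S_2=\rho_i(\Gamma)\backslash\HH$. After removing finite sets, $\tau_i$ induces a finite unramified covering $S_1^\circ\to S_2^\circ$.

Let $z,z'\in\HH$ lie above $S_1^\circ$ and satisfy $\tau_i(z)=\tau_i(z')$. They determine a point in a component $S$ of the fibre product $S_1^\circ\times_{S_2^\circ}S_1^\circ$. Lift the two projections to maps $h,h'$ from the universal cover of $S$ to $\HH$, taking a base point to $z$ and $z'$. Then $\tau_i\circ h=\tau_i\circ h'$. So the monodromies of $h$ and $h'$ have the same image under $\rho_i$, and therefore under $\rho'$. By the claim $\tau'\circ h=\tau'\circ h'$, whence $\tau'(z)=\tau'(z')$. This defines $g$ outside a discrete set, where its singularities are removable.
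\end{proof}

\begin{lema}\label{conformal}
If $\tau_2=g\circ\tau_1$ for some $g\in\PSL_2(\R)$, then $a=b=\frac12$.
\end{lema}

\begin{proof}
Let $\|\cdot\|_y$ be the Hodge norm on the surface $X_y$ obtained by stretching $X$ horizontally by a factor $y$. Let $P_y$ be the hexagon with vertices
\[
P_0=(ay,b),\ P_1=(ay,0),\ P_2=(y,0),\ P_3=(y,1),\ P_4=(0,1),\ P_5=(0,b).
\]
It is similar to a quarter of a cell of the stretched table. Let $R$ be the extremal distance between the sides $P_4P_5$ and $P_2P_3$. Let $G$ be the reciprocal of the extremal distance between $P_1P_2$ and $P_3P_4$. The harmonic functions solving these two extremal problems extend by reflection, and their differentials are multiples of the harmonic representatives of $f_1$ and $f_2$. Hence $\|f_1\|_y^2$ and $\|f_2\|_y^2$ are constant multiples of $1/R$ and $G$.

\emph{Step 1: asymptotics of $R$ and $G$.} Map $\HH$ conformally onto $P_y$ so that $P_3,P_4,P_5,P_0,P_1,P_2$ correspond to $-M<-\epsilon<\epsilon<p<1<M$. By the Schwarz--Christoffel formula, the derivative has modulus
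\[
k\left|\frac{z-p}{(z-1)(z^2-\epsilon^2)(1-z^2/M^2)}\right|^{1/2}.
\]
As $y\to\infty$ the hexagon, seen from $P_0$, converges to an infinite channel with one step. So $\epsilon\to0$, $M\to\infty$, and $p$ stays in a compact subset of $(0,1)$. Put $r=1-b$ and $\ell=\log\frac{1+r}{1-r}$. The lengths of $P_2P_3$ and $P_4P_5$ give $\pi k=1+O(\epsilon+M^{-1})$ and $p=r^2+O(\epsilon+M^{-1})$. The lengths of $P_5P_0$ and $P_1P_2$ show that $\log(1/\epsilon)\asymp y\asymp\log M$, so these errors are exponentially small. Evaluating the last two lengths with the substitution $t^2=(z-p)/(z-1)$, we get
\[
\pi ay=r\log\frac{8r^2}{\epsilon(1-r^2)}-\ell+o(1),\qquad
\pi(1-a)y=\log\frac{8M}{1-r^2}-r\ell+o(1).
\]
Now $R$ and $G$ are the extremal distances in $\HH$ from $\R\setminus(-M,M)$ to $[-\epsilon,\epsilon]$ and to $[-\epsilon,1]$. Thus $\pi R=\log(4M/\epsilon)+o(1)$ and $\pi G=\log(8M)+o(1)$. It follows that
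\begin{equation}\label{RG}
\begin{split}
\pi G&=\pi(1-a)y+\log(1-r^2)+r\ell+o(1),\\
\pi(R-G)&=\frac{\pi ay}r+\frac\ell r+\log\frac{1-r^2}{16r^2}+o(1).
\end{split}
\end{equation}

\emph{Step 2: $R/G$ is constant.} By hypothesis there is a linear map $j:E_1\to E_2$ which is an isometry for all the norms $\|\cdot\|_y$. Changing the label $\epsilon_2$ of the sheets defines an orientation-reversing isometry of every $X_y$. It commutes with $K$ and fixes $f_2$, so it has an eigenvector $f_2'\in E_2$ with eigenvalue $-1$. The classes $f_2,f_2'$ are Hodge orthogonal for all $y$, and hence $\|f_2\|_y\|f_2'\|_y=|\langle f_2,f_2'\rangle|$. By \eqref{RG}, $\|f_1\|_y\to0$ and $\|f_2\|_y\to\infty$ as $y\to\infty$. Therefore $jf_1\in\R f_2'$, and $\|f_1\|_y\|f_2\|_y$ is constant.

\emph{Step 3: conclusion.} By \eqref{RG}, the constant $R/G-1$ equals $a/((1-a)(1-b))$. Letting $y\to0$ and exchanging the two coordinates, it also equals $b/((1-a)(1-b))$. So $a=b$ and $R-G=(1-r)r^{-2}G$. Comparing the constant terms in \eqref{RG}, we obtain
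\[
2\log\frac{1+r}{4r}-\frac{1-r}{r^2}\log(1-r^2)=0.
\]
The left hand side vanishes at $r=1/2$. It is strictly decreasing on $(0,1)$, since
\[
-\frac{1-r}{r^2}\log(1-r^2)=\frac1{1+r}\Big(1-\sum_{n\ge1}\frac{r^{2n}}{n(n+1)}\Big).
\]
Hence $r=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernels}]
If $\rho_i$ were injective, Lemma \ref{factor} applied to the identity map would give $g\circ\tau_i=\mathrm{id}$. By the Schwarz lemma $\|d\tau_i\|=1$ everywhere, contrary to \eqref{mean}. So both kernels are non-trivial normal subgroups of the non-abelian free group $\Gamma$, and so is their intersection. A non-trivial normal subgroup of a lattice has full limit set, and therefore contains a hyperbolic element.

Suppose that $\ker\rho_1\subset\ker\rho_2$. Then $\tau_2=g\circ\tau_1$ by Lemma \ref{factor}, and $\|d\tau_2\|\le\|d\tau_1\|$. By \eqref{mean} equality holds, so $g$ is an isometry and Lemma \ref{conformal} applies. The opposite inclusion is treated in the same way.
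\end{proof}

\section{Recurrence of shears}\label{rec}
We now fix an arbitrary table and a short open interval of directions $I$.

\subsection{The model surface}
For a lattice table, put $L_0=L$ and $C_0=C_h$. Otherwise let $L_0$ be $L(\frac23,\frac23)$, rescaled and marked by deforming the parameters, and let $C_0$ be the cylinder of Example \ref{diagonal}. From now on $\Gamma$ and $\rho_i$ refer to $L_0$.

\begin{lema}\label{types}
There is a finite set $\mathcal C\subset\Gamma C_0$ with the following property. Given non-zero $e_1\in E_1$ and $e_2\in E_2$, there are $C,C'\in\mathcal C$ such that $e_i\notin c_i(C)$ and $c_i(C')\ne c_i(C)$ for $i=1,2$. If $(a,b)\ne(\frac12,\frac12)$, then $\mathcal C$ also contains cylinders of types $(c_1(C),c_2(C'))$ and $(c_1(C'),c_2(C))$.
\end{lema}

\begin{proof}
Let $(a,b)\ne(\frac12,\frac12)$. By Proposition \ref{kernels}, $\rho_1(\ker\rho_2)$ is a non-trivial normal subgroup of the lattice $\rho_1(\Gamma)$, so it fixes no line. Choose $\gamma_1\in\ker\rho_2$ moving $c_1(C_0)$, and likewise $\gamma_2\in\ker\rho_1$ moving $c_2(C_0)$. Then $\mathcal C=\{C_0,\gamma_1C_0,\gamma_2C_0,\gamma_1\gamma_2C_0\}$ has the required properties.

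If $a=b=\frac12$, let $\gamma\in\Gamma$ be a high power of the vertical multitwist. By Lemma \ref{twist} and Example \ref{corridor}, the cylinders $C_h,\gamma C_h,\gamma^2C_h$ determine three distinct lines in each $E_i$. Each $e_i$ excludes at most one of them.
\end{proof}

Fix a hyperbolic $\psi\in\ker\rho_1\cap\ker\rho_2$. Replacing $L_0$ by an affine image, we assume that $\psi$ expands the horizontal and contracts the vertical direction. Then $L_0$ has no horizontal or vertical saddle connection. Let $\eta$, $\ell_0$ and $V^\pm$ be given by Lemma \ref{closing} for $L_0$. Choose $m$ so large that, for each $C\in\mathcal C$, the direction of
\[
C^\pm:=\psi^{\pm m}C
\]
is within $\eta/4$ of the centre of $V^\pm$. Both cylinders $C^\pm$ have the same type as $C$.

Let $\mathcal U$ be an open neighbourhood of $L_0$ on which Lemmas \ref{twist} and \ref{closing} apply to these finitely many cylinders, and on which their directions move by less than $\eta/4$. In the non-lattice case each $C^\pm$ has full area on $L_0$. We then shrink $\mathcal U$ so that the area condition of Lemma \ref{twist}(2) holds throughout $\mathcal U$.

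A cylinder is \emph{simple} if each of its boundary components is a single saddle connection. This is an open condition on the surface.

\begin{lema}\label{entrance}
There is an admissible map from $L$ to some $Y_*\in\mathcal U$ whose derivative $A$ satisfies $A^{-1}V^-\subset I$. In the lattice case $Y_*=L_0$. In the non-lattice case all the cylinders $C^\pm$ are simple on $Y_*$.
\end{lema}

\begin{proof}
In the lattice case, compose the affine map $L\to L_0$ with a high power of a suitable hyperbolic element of $\Gamma$. Such an element exists because the pairs of fixed points of hyperbolic elements are dense.

In the non-lattice case, we first check that the surfaces all of whose cylinders are simple are dense. On a generic surface, parallel saddle connections with the same orientation have proportional homology classes. As they are simple loops, the classes are equal. Suppose that two of them, $\sigma\ne\sigma'$, lie on the same boundary component of a cylinder. Then $\sigma-\sigma'$ bounds an integral $2$-chain with multiplicity $0$ on the cylinder and opposite multiplicities $\pm1$ beyond $\sigma$ and $\sigma'$. The region of positive multiplicity is bounded by just one of the two saddle connections. This is impossible, since its holonomy is not zero.

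Let $g_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ rotate $\theta$ to the vertical. Take a compact interval $I'\subset I$. By \cite[Theorem 2.6]{emm}, the surfaces $g_tr_\theta L$, with $\theta\in I'$ and $0\le t\le T$, equidistribute in the orbit closure of $L$ as $T\to\infty$. Here this closure is the whole fixed-area stratum. Consider their set of accumulation points in the finite cover of the stratum which records the $K$-cover. It is closed and $g_t$-invariant, and it has positive measure. By ergodicity of the Masur--Veech measure it is the whole connected component of $L$. This component contains $L_0$. We may thus take $A=g_tr_\theta$ with $\theta\in I'$ and $t$ large.
\end{proof}

In the lattice case put $W=\{L_0\}$. Otherwise let $W\subset\mathcal U$ be a closed ball about $Y_*$ on which all the $C^\pm$ are simple.

\subsection{Returns of horocycles}
Let $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and let $\Gamma(2)\subset\SL_2(\Z)$ be the principal congruence group of level two. We use two estimates on $\SL_2(\R)/\Gamma(2)$, both valid for some $c\in(0,1)$. The first follows from Str\"ombergsson's theorem \cite[Theorem 1]{st}: for $T\ge10$,
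\begin{equation}\label{strom}
\Big|\frac1T\int_0^TF(u_sB)\,ds-\int F\Big|\ll\|F\|_{C^4}\Big(\min_{(x,y)\in B\Z^2\setminus\{0\}}(x^2+T^2y^2)\Big)^{-c}.
\end{equation}
The second is the mixing estimate $|\int F\cdot F\circ u_h|\ll\|F\|_{C^4}^2(1+|h|)^{-c}$ for $F$ of zero mean \cite{ra}. The point of the next lemma is that it requires no Diophantine condition.

\begin{lema}\label{horo}
Let $\mathcal B\subset\SL_2(\R)$ and $\Omega\subset(0,\infty)$ be compact. There is $\kappa$ such that the following holds for all large $k$, all $B\in\mathcal B$ and all $\omega\in\Omega$. For $N=e^{\sqrt k}$ or for $N=e^{3\sqrt k}$, there is a $1$-separated set of at least $k^{-\kappa}N$ numbers $s\in[k^{-\kappa}N,N]$ such that
\begin{equation}\label{return}
\operatorname{dist}(\omega s,\Z)\le k^{-2},\qquad u_sB\in B'\Gamma(2)\ \text{ for some $B'$ with }\|B'-B\|\le k^{-2}.
\end{equation}
\end{lema}

\begin{proof}
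It is enough to find such numbers in $[0,N]$, as we can then discard the smaller half and increase $\kappa$. Put $\delta=k^{-2}$ and $M=e^{\sqrt k}$. Let $R$ be a fixed power of $k$, chosen below.

\emph{Case 1: some non-zero $z=(x,y)\in B\Z^2$ has $|x|\le R$ and $|y|\le RM^{-3}$.} By compactness $|x|\gg1$. The map $P:\zeta\mapsto\zeta+2(z\wedge\zeta)z$ belongs to $B\Gamma(2)B^{-1}$. For $s=2jx^2\in[0,M]$, $j\in\Z$, and $\epsilon=y/x$, we have
\[
u_sP^{-j}=\begin{pmatrix}1+s\epsilon+s^2\epsilon^2&-s^2\epsilon\\ s\epsilon^2&1-s\epsilon\end{pmatrix}=\mathrm{Id}+O(R/M).
\]
So the second condition in \eqref{return} holds for all these $s$. By the pigeonhole principle the first holds for $\gg\delta M/R^2$ of them. Their spacing is $\gg1$, and we take $N=M$.

\emph{Case 2: there is no such vector.} Take $N=M^3$, so that the minimum in \eqref{strom} with $T=N$ is at least $R^2$. Let $0\le F\le1$ be a function supported on the image of the $\delta$-ball about $B$, with $\int F\gg\delta^3$ and $\|F\|_{C^4}\ll\delta^{-4}$. Put $F_0=F-\int F$. As in Venkatesh \cite[Section 3]{ve}, average over shifts $h\in[0,H]$ and apply the Cauchy--Schwarz inequality. Uniformly in $\lambda\in\R$ this gives
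\begin{align*}
\Big|\frac1N&\int_0^Ne^{i\lambda s}F_0(u_sB)\,ds\Big|^2\\
&\ll\frac{H^2}{N^2}+\frac1{H^2}\iint_{[0,H]^2}\Big|\frac1N\int_0^NF_0(u_{s+h}B)F_0(u_{s+h'}B)\,ds\Big|\,dh\,dh'\\
&\ll\frac{H^2}{N^2}+\delta^{-8}\big(H^{-c}+H^{16}R^{-2c}\big).
\end{align*}
The last line uses \eqref{strom}, mixing, and $\|F_0\circ u_h\|_{C^4}\ll H^8\delta^{-4}$. Choose $H$, and then $R$, to be powers of $k$ for which this is $O(\delta^{10})$.

The Fourier coefficients of $\chi(t)=\max(0,1-\operatorname{dist}(t,\Z)/\delta)$ are non-negative and sum to one. Hence
\[
\frac1N\int_0^N\chi(\omega s)F(u_sB)\,ds=\Big(\int F\Big)\frac1N\int_0^N\chi(\omega s)\,ds+O(\delta^5)\gg\delta^4.
\]
So \eqref{return} holds on a set of measure $\gg\delta^4N$, which contains the required separated set.
\end{proof}

\begin{prop}\label{moves}
There is $\kappa$ such that the following holds for all large $k$. Let $Y\in W$, and let $Z$ be one of the cylinders $C^\pm$, with direction $v$ on $Y$. There are $N\in\{e^{\sqrt k},e^{3\sqrt k}\}$ and a $1$-separated set $S\subset[k^{-\kappa}N,N]$ with $\#S\ge k^{-\kappa}N$ such that, for each $s\in S$, there is an admissible map $\phi:Y\to Y'$ satisfying:
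\begin{enumerate}
\item the derivative of $\phi$ is $U(v,s)$;
\item $\operatorname{dist}(Y,Y')\le\kappa k^{-2}$, and $Y'=Y$ in the lattice case;
\item $\phi_*$ is given on $E_i$ by \eqref{transv}, with $w_i\in c_i(Z)$ and $s/\kappa\le m_i\le\kappa s$.
\end{enumerate}
\end{prop}

\begin{proof}
In the lattice case, use the powers of a multitwist in $\Gamma$ which preserves every cylinder in direction $v$, and apply Lemma \ref{twist}(1).

In the non-lattice case, rotate so that $v$ is horizontal and $U(v,s)=u_s$. The complement of a simple cylinder in a surface of $\mathcal H(2)$ is a slit torus \cite[Section 7]{mc}. Thus $Y=Y(p,q,B)$ is obtained by slitting $\R^2/B\Z^2$ along the horizontal vector $p$ and inserting the cylinder spanned by $p$ and $q$. The vectors $p,q$ and the columns of $B$ are the periods of a basis of $H_1(Y,\Z)$, and so they are local coordinates. The unmarked surface depends only on $p$, on $q$ modulo $\Z p$, and on $B\Z^2$.

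Choosing signs suitably, we have $u_sq=q+2\omega sp$, where $\omega$ lies in a compact subset of $(0,\infty)$. Apply Lemma \ref{horo} to $\omega$ and to $B$ normalised to have determinant one. For the resulting values of $s$,
\[
u_sq=q'+2np,\qquad u_sB=B'\gamma,\qquad n\in\Z,\quad\gamma\in\Gamma(2),
\]
with $(q',B')$ within $O(k^{-2})$ of $(q,B)$. So $u_s$ defines an affine map $\phi$ from $Y$ to the nearby marked surface $Y'=Y(p,q',B')$. It acts trivially on $H_1(L,\Z/2)$, and therefore has a lift commuting with $K$. After composing with an element of $K$, this lift maps each lift of $Z$ to the corresponding one. Lemma \ref{twist}(2) completes the proof.
\end{proof}

\section{The lower bound}\label{low}
In this section we prove Theorem \ref{main}(1). Implied constants may depend on all the choices made so far and on the large integer $k_0$ below. They do not depend on $k$ or on the branch of the construction.

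\subsection{The construction}
We define a tree of admissible maps $\Phi_k:L\to Y_k$, $k\ge k_0$, with derivatives $A_k$. Write $f_i^{(k)}=(\Phi_k)_*f_i$. The root $\Phi_{k_0}$ is the map of Lemma \ref{entrance}. Let $C,C'$ be given by Lemma \ref{types} for $e_i=f_i^{(k_0)}$. Put $V_k=V^-$ if $k-k_0$ is even, and $V_k=V^+$ otherwise.

At step $k$ we choose one of the cylinders of Proposition \ref{moves} with direction $v_k\in V_k$, and apply the proposition to $Y_k$. We obtain a number $N_k$ and a set $S_k$. Each $s_k\in S_k$ gives a child $\Phi_{k+1}=\phi\circ\Phi_k$. Since $\sum k^{-2}<\infty$, all the $Y_k$ lie in $W$ when $k_0$ is large. Put
\[
t_k=\sum_{k_0\le j<k}\log s_j.
\]
As $\frac12\sqrt j\le\log s_j\le3\sqrt j$, we have $t_k\asymp k^{3/2}$ for large $k$, and $t_{k+1}/t_k\to1$.

It remains to prescribe the type of the cylinder. For each $i$ we divide the steps into blocks of consecutive steps, called \emph{$i$-runs}. When the steps $j<k$ have been divided, let
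\[
h_{i,k}=\sum_{i\text{-runs }\mathcal R}\ \log\sum_{j\in\mathcal R}s_j.
\]
Step $k_0$ begins the first run. Step $k>k_0$ begins a new $i$-run if $h_{i,k}<\alpha_it_k$, and otherwise it extends the current one. We require the line in $E_i$ of the chosen cylinder to be $c_i(C)$ in odd-numbered $i$-runs and $c_i(C')$ in even-numbered ones. If $\alpha_1=\alpha_2$, the two divisions coincide and only the types of $C$ and $C'$ occur. So Lemma \ref{types} provides the required type in every case of Theorem \ref{main}(1).

\begin{lema}\label{growth}
We have $\log\|f_i^{(k)}\|=\alpha_it_k+O(k)$.
\end{lema}

\begin{proof}
Write $f_i^{(k)}=xw+yw'$, where $w\in c_i(C)$ and $w'\in c_i(C')$ are unit vectors. Initially $y\ne0$. The numbers $m_i$ in Proposition \ref{moves}(3) all have the same sign. Hence the first run, or any initial part of it, leaves $y$ unchanged and adds to $x$ a number of modulus $\asymp|y|\sum s_j$. If $k_0$ is large, the new value satisfies $|x|\asymp|y|\sum s_j$ and $|x|\ge|y|$. The same argument applies to each later run, with the roles of $x$ and $y$ alternating. Thus $\log\|f_i^{(k)}\|=h_{i,k}+O(k)$.

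Let $j<k$ be the last step which begins a run. Then
\[
h_{i,k}\le h_{i,j}+\log(ke^{3\sqrt k})\le\alpha_it_k+O(\sqrt k).
\]
If every step before $k$ begins a run, then $h_{i,k}=t_k\ge\alpha_it_k$. Otherwise let $j<k$ be the last step which does not. Then
\[
h_{i,k}\ge h_{i,j}+t_k-t_{j+1}\ge\alpha_it_j+t_k-t_{j+1}\ge\alpha_it_k-3\sqrt k.\qedhere
\]
\end{proof}

\subsection{Hausdorff dimension}
Let $U_k=U(v_k,s_k)$. A vector $z=xv_k+yv_k^\perp$ with direction in $V_{k+1}$ satisfies $|x/y|\le1/10$, and $U_k^{\pm1}$ adds $\pm s_k$ to the coordinate $x/y$. Therefore
\begin{equation}\label{cones}
U_k^{\pm1}V_{k+1}\subset V_k,\qquad|U_k^{\pm1}z|\asymp s_k|z|.
\end{equation}
Moreover, for distinct $s_k\in S_k$ the arcs $U_k^{-1}V_{k+1}$ are at distance $\gg N_k^{-2}$ from each other.

It follows that the arcs $I_k=A_k^{-1}V_k\subset I$ are nested. By \eqref{cones}, the projective map $A_k^{-1}$ has derivative $e^{-2t_k+O(k)}$ on $V_k$. Hence the children of $I_k$ are at mutual distance at least $d_k=e^{-2t_k-\kappa'k}$, for some constant $\kappa'$. Let $\Lambda\subset I$ be the resulting Cantor set.

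\begin{lema}\label{dimension}
We have $\dim_H\Lambda\ge1/2$.
\end{lema}

\begin{proof}
Let $\mu$ be the probability measure on $\Lambda$ which divides the mass of each arc equally among its children. Then
\[
\mu(I_k)\le\prod_{k_0\le j<k}j^\kappa N_j^{-1}\le e^{-t_k+O(k\log k)}.
\]
Let $\theta\in\Lambda$ and let $r$ be small. Along the branch of $\theta$, choose $k$ with $d_k\le r<d_{k-1}$. Then $B(\theta,r)\cap\Lambda\subset I_k$, so
\[
\frac{\log\mu(B(\theta,r))}{\log r}\ge\frac{t_k-O(k\log k)}{2t_k+\kappa'k}.
\]
The right hand side tends to $1/2$, and the mass distribution principle applies.
\end{proof}

\subsection{Diffusion rates}
\begin{lema}\label{rates}
We have $\Lambda\subset J(\alpha)$.
\end{lema}

\begin{proof}
Let $\theta\in\Lambda$, regarded as a unit vector, and put $T_k=1/|A_k\theta|$. We have $A_k\theta\in V_k$. By \eqref{cones}, $T_k$ is increasing and $\log T_k=t_k+O(k)$. A saddle connection in direction $\theta$ would give arbitrarily short saddle connections on the surfaces $Y_k\in W$. So there is none. By Lemma \ref{growth},
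\begin{equation}\label{norms}
\|f_i^{(k)}\|=T_k^{\alpha_i+o(1)},\qquad T_{k+1}=T_k^{1+o(1)}.
\end{equation}

Fix a unit vector $\xi$ with $A_{k_0}\xi\in V_{k_0+1}$. By \eqref{cones}, $A_k\xi\in V_{k+1}$ and $|A_k\xi|\gg1$ for all $k$. Thus $\Phi_k^{-1}$ multiplies the lengths of segments of direction $A_k\theta$ by $T_k$, and those of direction $A_k\xi$ by $O(1)$.

Take any regular trajectory in direction $\theta$. Apply Lemma \ref{closing}, with $e=f_i^{(k)}$, to the image in $\widetilde Y_k$ of its initial segment of length $\ell_0T_k$. The closing segment has bounded length in $X$, so
\[
\|f_i^{(k)}\|\ll D_i(\ell_0T_k).
\]
Together with \eqref{norms}, this gives $\liminf\log D_i(T)/\log T\ge\alpha_i$.

For the upper bound, let $\overline D(T)$ be one plus the supremum of $|\Delta_i|$ over all segments of $X$ of direction $\theta$ and length at most $T$. By compactness of $W$, any two points of $\widetilde Y_k$ are joined by a bounded number of segments of length at most one in the directions $A_k\theta$ and $A_k\xi$. Use such a path to close up the image of a segment of length at most $T$, where $T\ge T_k$. We obtain a loop of length $\ll T/T_k$ in $\widetilde Y_k$. Hence
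\[
\overline D(T)\ll\|f_i^{(k)}\|\,T/T_k+\overline D(T_k).
\]
Given $\epsilon\in(0,1)$, choose $k$ with $T_k\le T^{1-\epsilon}<T_{k+1}$. By \eqref{norms}, the number $\beta=\limsup\log\overline D(T)/\log T\in[0,1]$ satisfies
\[
\beta\le\max\{(1-\epsilon)\alpha_i+\epsilon,\ (1-\epsilon)\beta\}.
\]
So $\beta\le\alpha_i+\epsilon$. As $\epsilon$ is arbitrary, $\beta\le\alpha_i$.
\end{proof}

Lemmas \ref{dimension} and \ref{rates} prove Theorem \ref{main}(1).

\section{The exceptional table}\label{exc}
Here we prove Theorem \ref{main}(2). Let $a=b=\frac12$ and $\theta\in J(\alpha)$. We may take $\theta\in(0,\pi/2)$.

\subsection{Two cocycles}
The table is tiled by squares of side $\frac12$, all of whose vertices are corners. In particular $\theta$ has irrational slope. There are three kinds of squares: $o$ has no wall, $h$ has walls above and below, and $v$ has walls on both sides. With the signs $(\epsilon_1,\epsilon_2)$, they give the twelve squares of $X$. Crossing the right side ($\mathsf r$) and crossing the upper side ($\mathsf u$) define two involutions of this set. They arrange the squares in the cycle
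\[
h_{++},\ h_{+-},\ o_{+-},\ v_{+-},\ v_{--},\ o_{--},\ h_{--},\ h_{-+},\ o_{-+},\ v_{-+},\ v_{++},\ o_{++}.
\]
Number its edges $j=0,\dots,11$, starting with the edge between $h_{++}$ and $h_{+-}$, and put $\zeta=e^{i\pi/6}$. An odd edge is an $\mathsf r$-move, and it displaces the square in the table horizontally by $\operatorname{Re}(\zeta^j)/\sqrt3$. An even edge is a $\mathsf u$-move, and it displaces the square vertically by $-\operatorname{Im}(\zeta^j)/\sqrt3$. This holds whichever way the edge is traversed.

Identify edge $j$ with the ray through $\zeta^j$, and the squares with the sectors between these rays. Let $\pi$ be the representation of the free group $\langle\mathsf r,\mathsf u\rangle$ on $\C=\R^2$ which sends $\mathsf r$ and $\mathsf u$ to the reflections in $\R\zeta$ and $\R$. Its image is a dihedral group $\mathcal D$ of order twelve, acting simply transitively on the sectors. A \emph{cocycle} is a map $c$ from the free group to $\C$ with $c(ww')=c(w)+\pi(w)c(w')$. Define cocycles $P,Q$ by
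\[
P(\mathsf r)=\sqrt3\,\zeta,\quad P(\mathsf u)=0,\qquad Q(\mathsf r)=0,\quad Q(\mathsf u)=1.
\]
They take values in the $\mathcal D$-invariant lattice $\Z[\zeta^2]$. A trajectory with cutting word $w$ has displacement
\[
\big(\tfrac13\operatorname{Re}\gamma P(w),\,-\tfrac1{\sqrt3}\operatorname{Im}\gamma Q(w)\big)+O(1),
\]
where $\gamma\in\mathcal D$ corresponds to its initial square.

The twelve trajectories issuing from the lower left vertices of the squares are regular after time zero. Their common cutting sequence is the limit of the standard Sturmian words
\[
\{w_{-1},w_0\}=\{\mathsf r,\mathsf u\},\qquad w_{k+1}=w_k^{a_{k+1}}w_{k-1},\qquad a_{k+1}\ge1.
\]
Let $q_k$ be the length of $w_k$, so that $k\ll\log q_k$ for large $k$. Let $M_c(n)$ be one plus the maximum of $|c|$ on the prefixes of the sequence of length at most $n$. Taking the maximum over the twelve trajectories, we find
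\begin{equation}\label{PQ}
M_P(n)=n^{\alpha_1+o(1)},\qquad M_Q(n)=n^{\alpha_2+o(1)}.
\end{equation}

The image under $\pi$ of the commutator $\mathsf r^{-1}\mathsf u^{-1}\mathsf r\mathsf u$ is a rotation of order three. So every cocycle differs by a bounded cocycle $w\mapsto z-\pi(w)z$ from a unique cocycle vanishing on this commutator. The cocycles vanishing on it form a real plane $\mathcal V$, and those with values in $\Z[\zeta^2]$ form a lattice $\mathcal V_\Z\subset\mathcal V$. After making this correction and multiplying by three, we may assume that $P,Q\in\mathcal V_\Z$. This does not affect \eqref{PQ}. The values on $\mathsf r^2$ and $\mathsf u^2$ show that $P$ and $Q$ are linearly independent.

\subsection{Comparison of the rates}
Define a norm on $\mathcal V$ by $|c|_k=|c(w_{k-1})|+|c(w_k)|$. The pair $(w_{k-1},w_k)$ is a basis of the free group. By induction, $w_k^{-1}w_{k-1}^{-1}w_kw_{k-1}$ is the above commutator or its inverse. So the triple $(\mathcal V,\mathcal V_\Z,|\cdot|_k)$ is determined up to isometry by $\pi(w_{k-1})$ and $\pi(w_k)$, which leaves finitely many possibilities. Consequently $|Q|_k\gg1$, and there are $\lambda_k\in\R$ with
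\[
|P-\lambda_kQ|_k\ll1/|Q|_k.
\]
Since $|c|_k\ll a_{k+1}|c|_{k+1}$, the triangle inequality gives
\begin{equation}\label{slope}
|\lambda_{k+1}-\lambda_k|\ll1+\frac{a_{k+1}}{|Q|_k|Q|_{k+1}}.
\end{equation}

Put $g_k(c)=c(w_k^6)/6$. As $\pi(w_k)^6$ is the identity, $c(w_k^m)=mg_k(c)+O(|c|_k)$ for $m\ge0$. In particular,
\begin{equation}\label{drift}
a_{k+1}|g_k(c)|\ll|c|_k+|c|_{k+1}.
\end{equation}
For $k\ge1$, every prefix of $w_{k+1}$ is $w_k^m$, with $m\le a_{k+1}$, followed by a prefix of $w_k$. Hence, for $n\le q_{k+1}$,
\begin{equation}\label{prefix}
M_c(n)\le M_c(q_k)+\min(n/q_k,a_{k+1})\,|g_k(c)|+O(|c|_k).
\end{equation}
Note also that $|c|_k\le2M_c(q_k)$.

Suppose that $\alpha_1>\alpha_2$. We claim that $|\lambda_{k+1}-\lambda_k|\le q_k^{o(1)}$. If $g_k(Q)\ne0$, then $|g_k(Q)|\ge1/6$, and the claim follows from \eqref{slope} and \eqref{drift}. If $g_k(Q)=0$, then $g_k(P)=g_k(P-\lambda_kQ)=O(1)$. Take $n=\min(q_{k+1},\lfloor q_k^{1+\alpha_1}\rfloor)$ in \eqref{prefix}. By \eqref{PQ} we get $n^{\alpha_1+o(1)}\le q_k^{\alpha_1+o(1)}$. Since $\alpha_1>0$, this forces $q_{k+1}\le q_k^{1+o(1)}$, that is, $a_{k+1}\le q_k^{o(1)}$. The claim again follows from \eqref{slope}.

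Summing, we obtain $|\lambda_k|\le q_k^{o(1)}$, and therefore $|P|_k\le q_k^{\alpha_2+o(1)}$. Now \eqref{drift} and \eqref{prefix} give
\[
M_P(q_k)\ll\sum_{j\le k}|P|_j\le q_k^{\alpha_2+o(1)},
\]
which contradicts \eqref{PQ}. Exchanging $P$ and $Q$ rules out $\alpha_2>\alpha_1$. This finishes the proof of Theorem \ref{main}.

\section{The extreme level sets}\label{ext}
The geodesic $X_t=g_tr_\theta X$ is \emph{divergent on average} if the proportion of $[0,t]$ that it spends in any given compact subset of its stratum tends to zero. Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik \cite{aa} proved that, on every translation surface, the corresponding directions form a set of Hausdorff dimension at most $1/2$. Theorem \ref{extreme} is therefore a consequence of Theorem \ref{main} and the following statement.

\begin{prop}
If $\theta\in J(\alpha)$ and $\alpha_i=1$ for some $i$, then $X_t$ is divergent on average.
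\end{prop}

\begin{proof}
Suppose not. Then there are a compact set $\mathcal Q$, a constant $c>0$ and arbitrarily large times $t$ such that $X_t\in\mathcal Q$ and the geodesic spends at least a proportion $c$ of $[0,t]$ in $\mathcal Q$.

The real and imaginary parts of the holomorphic form of $X$ are $K$-invariant, so $f_i$ is symplectically orthogonal to them. For such a class, Forni \cite[Section 2]{fo} showed that the logarithmic derivative of the Hodge norm along the geodesic is bounded by a continuous function on the stratum which is everywhere smaller than one. Hence, at the times above, the Hodge norm of $f_i$ on $X_t$ is $\ll e^{(1-c')t}$ for some $c'\in(0,1)$.

A trajectory of length at most $T=e^{2t}$ has length at most $e^t$ on $X_t$. Close it up by a path of bounded length on $X_t$. This path has length $\ll e^t$ on $X$. Since $X_t\in\mathcal Q$, the value of $f_i$ on the resulting loop is bounded by a constant times the product of its length and the Hodge norm. Therefore
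\[
D_i(T)\ll e^{(1-c')t}e^t+e^t\ll T^{1-c'/2},
\]
which contradicts $\alpha_i=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aa} H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil, S. Mirzadeh and C. Uyanik, \emph{Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension}, J. Eur. Math. Soc. 23 (2021).
\bibitem{am} P. Apisa and H. Masur, \emph{Divergent on average directions of Teichm\"uller geodesic flow}, J. Eur. Math. Soc. 24 (2022).
\bibitem{ce} J. Chaika and A. Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. 9 (2015).
\bibitem{chlp} S. Crovisier, P. Hubert, E. Lanneau and A. Pardo, \emph{Diffusion rate in non-generic directions in the wind-tree model}, arXiv:2308.15121.
\bibitem{de} V. Delecroix, \emph{Divergent trajectories in the periodic wind-tree model}, J. Mod. Dyn. 7 (2013).
\bibitem{dhl} V. Delecroix, P. Hubert and S. Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
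\bibitem{ekz} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
\bibitem{emm} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).
\bibitem{fo} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
\bibitem{go} I. J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. 37 (1941).
\bibitem{hw} J. Hardy and J. Weber, \emph{Diffusion in a periodic wind-tree model}, J. Math. Phys. 21 (1980).
\bibitem{how} W. P. Hooper and B. Weiss, \emph{Generalized staircases: recurrence and symmetry}, Ann. Inst. Fourier 62 (2012).
\bibitem{hlt} P. Hubert, S. Leli\`evre and S. Troubetzkoy, \emph{The Ehrenfest wind-tree model: periodic directions, recurrence, diffusion}, J. Reine Angew. Math. 656 (2011).
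\bibitem{is} Y. Imayoshi and H. Shiga, \emph{A finiteness theorem for holomorphic families of Riemann surfaces}, in Holomorphic Functions and Moduli II, Springer, 1988.
\bibitem{mc} C. T. McMullen, \emph{Dynamics of $\SL_2(\R)$ over moduli space in genus two}, Ann. of Math. 165 (2007).
\bibitem{pa} A. Pardo, \emph{A remark on $\Z^d$-covers of Veech surfaces}, arXiv:1810.05257.
\bibitem{ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{st} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013).
\bibitem{ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).
\bibitem{zo} A. Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems 17 (1997).
\end{thebibliography}

\end{document}
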